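\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dbar}{\overline{\partial}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}

\title[Weights for restricted type estimates]{Weights for restricted type estimates on the Bergman projection of Reinhardt polyhedra and quotient domains}
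\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize all source weights for which the Bergman projection is of restricted type $(p,p)$ into a given monomially weighted space. The result holds for $1<p<\infty$, on bounded domains defined by any finite number of monomial inequalities with a rational recession cone. From it we obtain the optimal logarithmic weight at the endpoint of the interval of $L^p$-regularity, and an arithmetic criterion for the unweighted endpoint estimates. We also characterize the source weights on all quotient domains of the polydisc, the ball, and products of balls.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Bergman projection on singular domains}
Let $\U\subset\C^n$ be a bounded domain with Bergman space $A^2(\U)$ and Bergman kernel $K=K_\U$. The \emph{Bergman projection} and the \emph{positive Bergman operator} are
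\[
Pf(z)=\int_\U K(z,\zeta)f(\zeta)\,dV(\zeta),\qquad
P^+f(z)=\int_\U \abs{K(z,\zeta)}f(\zeta)\,dV(\zeta).
\]
On the ball and the polydisc both are bounded in $L^p$ for $1<p<\infty$ (see \cite{FR74}). Singular boundary points can shorten this interval. It is $(\frac43,4)$ on the Hartogs triangle (see \cite{CZ16}), and it reduces to $\{2\}$ on the irrational Hartogs triangles of \cite{EM17}. Zeytuncu \cite{Zey26} has recently found Reinhardt domains on which it is closed and of positive length.

Bender, Chakrabarti, Edholm and Mainkar \cite{BCEM22} computed the interval $(p_*,q_*)$ for the \emph{monomial polyhedra} $\U_B$. These are the bounded domains given by exactly $n$ inequalities $\abs{z^{b^j}}<1$, where the $b^j$ are the rows of an integer matrix $B$. Each of them is the image of a punctured polydisc under a proper monomial map $z\mapsto z^A$, and so is an example of a \emph{quotient domain} (see also \cite{CKY20,NP20,CM26}).

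We allow any number of inequalities, with real exponents. Write $z_k=e^{-(x_k+i\theta_k)}$, and let $\ell_j(x)=\ip{b^j,x}+c_j$, $1\le j\le N$, be real affine functions on $\R^n$. A \emph{Reinhardt polyhedron} is a nonempty bounded domain of the form
\begin{equation}\label{eq-def}
\U=\{z\in(\C\setminus\{0\})^n: x\in Q\},\qquad Q=\{x\in\R^n:\ell_j(x)>0\text{ for }1\le j\le N\}.
\end{equation}
The coordinate hyperplanes are removable for $A^2$, so omitting them does not affect $P$. We call $\U$ \emph{rational} if each extreme ray of the recession cone
\[
\cC=\{y\in\R^n:\ip{b^j,y}\ge0\text{ for all }j\}\subset[0,\infty)^n
\]
is spanned by an integer vector. This is automatic if the $b^j$ are integer vectors. In the irrational case there is no endpoint to study (see Proposition~\ref{prop-irr}).

\subsection{Weights in restricted type estimates}
A \emph{weight} is a measurable function $v$ with $0<v<\infty$ almost everywhere. We write $v(E)=\int_Ev\,dV$, and $p'$ denotes the conjugate of $p$. An operator $T$ is of \emph{restricted type $(p,p)$ from $v$ to $u$} if
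\[
\norm{T1_E}_{L^p(u)}\le C\,v(E)^{1/p}\qquad\text{for all measurable }E\subset\U .
\]
It is of \emph{restricted weak type} if this holds with $L^{p,\infty}(u)$ on the left, and of \emph{weak type} if it maps $L^p(v)$ boundedly into $L^{p,\infty}(u)$.

Weak type estimates at $q_*$ were obtained on Hartogs triangles in \cite{HW20a,CK23}, and were studied on monomial polyhedra in \cite{TTZ24}. The work closest to ours is that of Chakrabarti and Huo \cite{CH25}. Let $m$ be the number of columns of $A$ whose sum is maximal, and let $w_B$ be the normalized modulus of the Jacobian of $z\mapsto z^A$, viewed as a function on $\U_B$. Their main theorem says that $P^+$ is of restricted type $(p_*,p_*)$
\begin{equation}\label{eq-CH}
\text{from}\quad(1-\log w_B)^{(m-1)(p_*-1)}\quad\text{to}\quad w_B^{p_*-2}.
\end{equation}
(Their weight is printed with $-\log w_B$. See Section~\ref{sec-rem} for why the $1$ is needed.) They also show that the unweighted estimate fails on some domains with $m>1$. They ask whether the exponent in \eqref{eq-CH} is sharp, which matrices $B$ give unweighted endpoint estimates, and what happens on other quotient domains.

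The estimate \eqref{eq-CH} exhibits one admissible source weight, at one exponent. Here we find all of them, at every exponent, and on two larger classes of domains. We assume no symmetry or regularity of the source weight. For other weighted results see \cite{HW20b}, on strong type bounds for the Hartogs triangle, and \cite{GSSW26}, on mixed weak type bounds for the disc.

\subsection{Main results}
Let $\U$ be a rational Reinhardt polyhedron, and let $a_1,\dots,a_R$ be the primitive integer generators of the extreme rays of $\cC$. For $\U_B$ these are the columns of $A$. Set $\one=(1,\dots,1)$, $\N=\{0,1,\dots\}$ and $\rho=\abs{z_1\cdots z_n}$. We need three notions.
\begin{enumerate}
\item The monomial $e_\beta=z^{\beta-\one}$ lies in $A^2(\U)$ exactly when $\beta$ belongs to
\[
\cB=\{\beta\in\Z^n:\ip{\beta,a_i}\ge1\text{ for all }i\}.
\]
By Dickson's lemma there is a finite set $\cG\subset\cB$ such that each $\beta\in\cB$ satisfies $\ip{\beta,a_i}\ge\ip{\gamma,a_i}$ for some $\gamma\in\cG$ and all $i$. Put
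\[
\Psi=\sum_{\gamma\in\cG}\abs{e_\gamma}.
\]
Each $\abs{e_\beta}$, $\beta\in\cB$, is at most a constant times $\Psi$. On the Hartogs triangle $\Psi=1/\abs{z_2}$.
\item Let $\delta_j=\min(1,\ell_j)$. For $k\in\N^N$ put
\begin{align*}
Q_k&=\{x\in Q:2^{-k_j-1}<\delta_j(x)\le2^{-k_j}\text{ for all }j\},\\
B_k&=\{y\in\R^n:|\ip{b^j,y}|\le2^{-k_j}\text{ for all }j\}.
\end{align*}
A \emph{cell} is a nonempty set $\Delta=\{z:x\in Q_k,\ \theta\in\vartheta+B_k\}$ with $\vartheta\in\R^n$. Its \emph{size} is $\sigma_\Delta=\abs{B_k}^2$. On the polydisc, cells are products of Whitney boxes and central discs.
\item A weight $u$ is \emph{moderate} if $u(z)\le Cu(z')$ whenever $z,z'\in\U$ and $\abs{x-x'}\le1$. Examples are all monomial weights $\prod\abs{z_k}^{\alpha_k}$, the functions $\Psi$ and $\log(e+1/\rho)$, and products of their powers.
\end{enumerate}

\begin{thm}\label{thm-main}
Let $\U$ be a rational Reinhardt polyhedron and $1<p<\infty$. Let $u$ be a moderate weight and $v$ an arbitrary weight. The following are equivalent.
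\begin{enumerate}
\item $P^+$ is of restricted type $(p,p)$ from $v$ to $u$.
\item $P$ is of restricted type $(p,p)$ from $v$ to $u$.
\item $\Psi\in L^p(u)$, and there is a $C>0$ such that for each cell $\Delta$ and each measurable $E\subset\Delta$,
\begin{equation}\label{eq-test}
\int_E\Psi\,dV\le C\,\sigma_\Delta^{1/p'}\,v(E)^{1/p}.
\end{equation}
\end{enumerate}
The same holds for restricted weak type, with $\Psi\in L^{p,\infty}(u)$ in \textup{(3)}.
\end{thm}

Condition \eqref{eq-test} says that $\norm{1_\Delta\Psi/v}_{L^{p',\infty}(v)}\le C\sigma_\Delta^{1/p'}$. In the dual statement it is the target weight that is arbitrary.

\begin{prop}\label{prop-weak}
Let $\U$ and $p$ be as above, let $v$ be moderate and let $u$ be an arbitrary weight. Each of $P$ and $P^+$ is of weak type $(p,p)$ from $v$ to $u$ if and only if $\Psi/v\in L^{p'}(v)$ and $\norm{1_\Delta\Psi}_{L^{p,\infty}(u)}\le C\sigma_\Delta^{1/p}$ for all cells.
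\end{prop}

When both weights are moderate, only finitely many monomials have to be tested.

\begin{co}\label{co-mono}
If $u$ and $v$ are both moderate, then each of $P$ and $P^+$ is, from $v$ to $u$,
\begin{enumerate}
\item of restricted type $(p,p)$ if and only if $\Psi\in L^p(u)$ and $\Psi/v\in L^{p',\infty}(v)$;
\item of restricted weak type $(p,p)$ if and only if $\Psi\in L^{p,\infty}(u)$ and $\Psi/v\in L^{p',\infty}(v)$;
\item of weak type $(p,p)$ if and only if $\Psi\in L^{p,\infty}(u)$ and $\Psi/v\in L^{p'}(v)$.
\end{enumerate}
\end{co}

We now specialize to the endpoint. Let $\kappa=\max_i\ip{\one,a_i}$. If $\kappa=1$ or $\cC=\{0\}$, then $\Psi$ is bounded and the unweighted estimates hold for every $p$. If $\kappa\ge2$, set
\[
p_*=\frac{2\kappa}{\kappa+1},\qquad q_*=\frac{2\kappa}{\kappa-1},\qquad
d=\max_{\beta\in\cB}\ \dim\operatorname{span}\{a_i:\ip{\one,a_i}=\kappa,\ \ip{\beta,a_i}=1\}.
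\]

\begin{thm}\label{thm-end}
Let $\U$ be a rational Reinhardt polyhedron with $\kappa\ge2$. Then $1\le d\le n-1$. Let $\Lambda$ and $u$ be moderate weights with
\[
c\log(e+\Psi)\le\Lambda\le C\log(e+1/\rho),\qquad u\le C\rho^{p_*-2},
\]
and let $t\in\R$. Each of $P$ and $P^+$ is
\begin{enumerate}
\item of restricted type $(p_*,p_*)$ from $\Lambda^t$ to $u$ if and only if $t\ge(d-1)(p_*-1)$, and the same is true for restricted weak type;
\item of weak type $(q_*,q_*)$ from $1$ to $\Lambda^{-t}$ if and only if $t\ge d-1$;
\item bounded in $L^p(\U)$ if and only if $p_*<p<q_*$.
\end{enumerate}
In particular, each of the unweighted estimates in \textup{(1)} and \textup{(2)} holds if and only if $d=1$. This is always the case when $n=2$.
\end{thm}

On $\U_B$ we may take $\Lambda=1-\log w_B$ and $u=w_B^{p_*-2}$, and we have $d\le m$. So \eqref{eq-CH} is a special case, and its exponent is optimal exactly when $d=m$. An example with $N>n$ is
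\begin{equation}\label{eq-ex}
\{z\in\D^n:\abs{z_1\cdots z_{n-1}}<\abs{z_n}\},\qquad n\ge3 .
\end{equation}
Its cone has $2n-2$ extreme rays, so it is not a monomial polyhedron. Here $p_*=\frac43$, and the optimal exponent in (1) is $(n-2)/3$.

Our last result concerns quotient domains. Let $\Omega\subset\C^n$ be a product of unit balls, and $\Gamma$ a finite group of unitary maps preserving $\Omega$. Let $Z\subsetneq\Omega$ be a $\Gamma$-invariant analytic set, possibly empty. Let $\phi:\Omega\setminus Z\to\U$ be a proper holomorphic map onto a bounded domain in $\C^n$, whose fibers are the $\Gamma$-orbits. Define $w$ on $\U$ by $w\circ\phi=\abs{\det\phi'}$, and let $B(\zeta,r)$ denote the Kobayashi balls of $\Omega$. This setting includes monomial polyhedra, for which $w$ is a multiple of $w_B$, as well as symmetrized polydiscs and Rudin's quotients of the ball.

\begin{thm}\label{thm-quot}
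Let $\U$ be such a quotient domain, let $1<p<\infty$, and let $v$ be an arbitrary weight. Each of $P$ and $P^+$ is of restricted type $(p,p)$ from $v$ to $w^{p-2}$ if and only if
\begin{equation}\label{eq-quot}
\int_EK_\U(z,z)^{1/2}\,dV(z)\le C\,K_\Omega(\zeta,\zeta)^{\frac1p-\frac12}\,v(E)^{1/p}
\end{equation}
for all $\zeta\in\Omega$ and all measurable $E\subset\phi(B(\zeta,1)\setminus Z)$.
\end{thm}

Section~\ref{sec-test} contains a testing principle common to both classes of domains. Section~\ref{sec-kernel} proves a kernel estimate on Reinhardt polyhedra, which takes the place of the covering by a polydisc. Theorem~\ref{thm-main}, Proposition~\ref{prop-weak} and Corollary~\ref{co-mono} are proved in Section~\ref{sec-cells}. Theorems~\ref{thm-end} and \ref{thm-quot} are proved in Sections~\ref{sec-end} and \ref{sec-quot}.

\section{A testing principle}\label{sec-test}

\subsection{Some facts on weak $L^p$}
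We write $X\lesssim X'$ if $X\le CX'$, and $X\approx X'$ if also $X'\lesssim X$. Constants may depend on the domain, the exponents and the weights, but never on the cell or on the set being tested. On $L^{p,\infty}(u)$ we use the norm
\begin{equation}\label{eq-norm}
\norm{f}_{L^{p,\infty}(u)}=\sup_{0<u(G)<\infty}u(G)^{-1/p'}\int_G\abs{f}u\,dV,
\end{equation}
which is equivalent to the usual quasinorm (see \cite[Exercise 1.1.12]{Gra14}). By monotone convergence, it suffices to use sets $G$ on which $u$ is bounded. Splitting a set into four parts according to the argument of an integrable function $g$ gives
\begin{equation}\label{eq-split}
\int_E\abs{g}\,dV\lesssim\sup_{E'\subset E}\abs{\int_{E'}g\,dV}.
\end{equation}

\subsection{Cell structures}
Let $\U$ be any bounded domain, let $w$ and $\Psi$ be weights on it, and put $d\lambda=w^{-2}dV$. A \emph{cell structure} is a family of triples $(\Delta,\Delta^\circ,\sigma_\Delta)$, where $\Delta,\Delta^\circ\subset\U$ are measurable and $\sigma_\Delta>0$, with the following properties.
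\begin{enumerate}
\item[(C1)] We have $\lambda(\Delta^\circ)\lesssim\sigma_\Delta$. There is a countable subfamily for which the sets $\Delta$ cover $\U$ and the sets $\Delta^\circ$ have bounded overlap.
\item[(C2)] For $F\in A^2(\U)$ and $z\in\Delta$, we have $\abs{F(z)}\lesssim\Psi(z)\,\sigma_\Delta^{-1}\int_{\Delta^\circ}\abs{F}w\,d\lambda$.
\item[(C3)] For $z\in\Delta$, we have $\Psi(z)^2\lesssim\sigma_\Delta K(z,z)$.
\item[(C4)] $P^+$ is bounded in $L^p(w^{p-2})$ for $1<p<\infty$.
\end{enumerate}
Multiplication by $w$ is an isometry of $L^p(w^{p-2})$ onto $L^p(\lambda)$. So (C4) says that the kernel $w(z)w(\zeta)\abs{K(z,\zeta)}$ defines a bounded operator on $L^p(\lambda)$.

The next proof adapts the sub-mean value method for Carleson measures of Hastings \cite{Has75} and Luecking \cite{Lue83}. Unlike in that method, $\Delta^\circ$ need not contain $\Delta$.

\begin{prop}\label{prop-test}
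Fix a cell structure and weights $u,v,h$. Let $Y$ be $L^p(u)$ or $L^{p,\infty}(u)$, and suppose that for all cells and all $F\in A^2(\U)$
\begin{equation}\label{eq-Y}
\norm{1_\Delta\Psi}_Y\lesssim\sigma_\Delta^{1/p},\qquad
\sup_{\Delta^\circ}w\abs{F}\lesssim\sigma_\Delta^{-1/p}\norm{F}_Y .
\end{equation}
The following are equivalent, where $E$ ranges over the measurable sets on which $h$ is bounded.
\begin{enumerate}
\item $\norm{P^+(h1_E)}_Y\lesssim v(E)^{1/p}$.
\item $\norm{P(h1_E)}_Y\lesssim v(E)^{1/p}$.
\item $\int_Eh\Psi\,dV\lesssim\sigma_\Delta^{1/p'}v(E)^{1/p}$ whenever $E$ is contained in a cell $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $E\subset\Delta$. For $\zeta\in\Delta^\circ$, \eqref{eq-split} and \eqref{eq-Y} give
\[
w(\zeta)P^+(h1_E)(\zeta)\lesssim\sup_{E'\subset E}w(\zeta)\abs{P(h1_{E'})(\zeta)}\lesssim\sigma_\Delta^{-1/p}v(E)^{1/p}.
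\]
For $z\in\Delta$, apply (C2) to $F=K(\cdot,z)$ and use (C3). This yields
\[
\Psi(z)\lesssim\int_{\Delta^\circ}\abs{K(\zeta,z)}w(\zeta)\,d\lambda(\zeta).
\]
Multiplying by $h(z)$ and integrating over $E$, we get
\[
\int_Eh\Psi\,dV\lesssim\int_{\Delta^\circ}w\,P^+(h1_E)\,d\lambda\lesssim\sigma_\Delta^{1/p'}v(E)^{1/p},
\]
which is (3).

Assume (3). Let $(\Delta_i,\Delta_i^\circ,\sigma_i)$ be the subfamily in (C1), and choose a partition of $\U$ into measurable sets $D_i\subset\Delta_i$. For $f\ge0$ put
\[
f^\sharp=\sum_i\frac{1_{\Delta_i^\circ}}{\sigma_i}\int_{D_i}f\Psi\,dV .
\]
By (C1), for $1<r<\infty$,
\begin{equation}\label{eq-sharp}
\norm{f^\sharp}_{L^r(\lambda)}^r\lesssim\sum_i\sigma_i^{1-r}\Big(\int_{D_i}f\Psi\,dV\Big)^r .
\end{equation}
Applying (C2) in each variable, we find that for $z\in D_i$ and $z'\in D_j$
\[
\abs{K(z,z')}\lesssim\frac{\Psi(z)\Psi(z')}{\sigma_i\sigma_j}\int_{\Delta_i^\circ}\int_{\Delta_j^\circ}w(\zeta)w(\zeta')\abs{K(\zeta,\zeta')}\,d\lambda(\zeta')\,d\lambda(\zeta).
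\]
Hence (C4) gives, for $f,g\ge0$,
\begin{equation}\label{eq-bil}
\int_\U g\,P^+f\,dV\lesssim\norm{f^\sharp}_{L^p(\lambda)}\norm{g^\sharp}_{L^{p'}(\lambda)}.
\end{equation}
Take $f=h1_E$. By (3) and \eqref{eq-sharp}, $\norm{f^\sharp}_{L^p(\lambda)}^p\lesssim\sum_iv(E\cap D_i)=v(E)$.

Take $g=g_0u$, where $g_0\ge0$ has norm one in $L^{p'}(u)$. If $Y=L^{p,\infty}(u)$, we require in addition that $g_0$ be a multiple of an indicator function. By H\"older's inequality or by \eqref{eq-norm}, the first condition in \eqref{eq-Y} gives
\[
\int_{D_i}g\Psi\,dV\lesssim\sigma_i^{1/p}\norm{g_01_{D_i}}_{L^{p'}(u)}.
\]
So $\norm{g^\sharp}_{L^{p'}(\lambda)}\lesssim1$ by \eqref{eq-sharp}. Taking the supremum over $g_0$ in \eqref{eq-bil} proves (1).
\end{proof}

\section{An estimate on Reinhardt polyhedra}\label{sec-kernel}

\subsection{Notation and statement of result}
In this section $\U$ is any Reinhardt polyhedron, rational or not. Since $\cC$ contains no line, the $b^j$ span $\R^n$. By the Minkowski--Weyl theorem,
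\begin{equation}\label{eq-MW}
\overline Q=Q^*+\cC\quad\text{with $Q^*$ compact},\qquad Q+\cC=Q .
\end{equation}
Let $D=\{\xi:\ip{\xi,y}>0\text{ for all }y\in\cC\setminus\{0\}\}$. For each $\xi\in D$, \eqref{eq-MW} gives a bound $\ip{\xi,x}\ge c\abs{x}-C$ on $Q$ with $c>0$. The integral
\[
I(\xi)=\int_Qe^{-2\ip{\xi,x}}\,dx
\]
is finite exactly when $\xi\in D$. We have $\rho^{-2}dV=dx\,d\theta$ and $\norm{e_\beta}_2^2=(2\pi)^nI(\beta)$. The $e_\beta$ with $\beta\in\cB=D\cap\Z^n$ form an orthogonal basis of $A^2(\U)$. Therefore
\begin{equation}\label{eq-K}
\rho(z)\rho(z')\abs{K(z,z')}=\frac{1}{(2\pi)^n}\abs{\mathcal K\Big(\frac{x+x'}2,\theta-\theta'\Big)},\qquad
\mathcal K(x,\theta)=\sum_{\beta\in\cB}\frac{e^{-2\ip{\beta,x}-i\ip{\beta,\theta}}}{I(\beta)}.
\end{equation}
Let $\mathcal J$ be the collection of sets $J\subset\{1,\dots,N\}$ for which $(b^j)_{j\in J}$ is a basis of $\R^n$, and let $\T^n=\R^n/2\pi\Z^n$.

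\begin{thm}\label{thm-kernel}
For $x\in Q$,
\begin{equation}\label{eq-L1}
\int_{\T^n}\abs{\mathcal K(x,\theta)}\,d\theta\lesssim\sum_{J\in\mathcal J}\prod_{j\in J}\frac1{\ell_j(x)}.
\end{equation}
Consequently $P^+$ is bounded in $L^p(\rho^{p-2})$ for $1<p<\infty$.
\end{thm}

The proof uses a Whitney decomposition of the frequency cone, as is done for symmetric cones in \cite{BBGR04}. We build it from the logarithmic barrier and the Dikin ellipsoids of interior point theory (see \cite{NN94}).

\subsection{Preliminary computations}
For $x,y\in Q$ define
\[
H_y=\sum_j\frac{b^j(b^j)^T}{\ell_j(y)^2},\qquad \Theta(y)=(\det H_y)^{1/2},\qquad
\xi(y)=\sum_j\frac{b^j}{\ell_j(y)},\qquad s(x,y)=\sum_j\frac{\ell_j(x)}{\ell_j(y)}.
\]
Let $\abs{\,\cdot\,}_y=|H_y^{1/2}\cdot|$, with dual norm $\abs{\,\cdot\,}_y^*=|H_y^{-1/2}\cdot|$. The unit ball of $\abs{\,\cdot\,}_y^*$ has volume a constant times $\Theta(y)$. By the Cauchy--Binet formula, $\Theta(x)$ is comparable to the right side of \eqref{eq-L1}. Since $\abs{x-y}_y^2=\sum_j(\ell_j(x)/\ell_j(y)-1)^2$ and $|b^j|_x^*\le\ell_j(x)$, we have
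\begin{equation}\label{eq-s}
\ip{\xi(y),x-y}=s(x,y)-N,\qquad \abs{x-y}_y\le s(x,y)+N,\qquad \abs{\xi(y)}_x^*\le s(x,y).
\end{equation}

\begin{lem}\label{lem-slow}
The map $y\mapsto\xi(y)$ is a bijection of $Q$ onto $D$. If $y\in Q$ and $\abs{\xi'-\xi(y)}_y^*\le\frac14$, then $\xi'=\xi(y')$ for some $y'\in Q$, and $\frac23\le\ell_j(y')/\ell_j(y)\le\frac43$ for all $j$.
\end{lem}

\begin{proof}
For $a\in\cC$ we have $\ip{\xi(y),a}\ge\abs{a}_y$. Hence $D$ contains every $\xi'$ with $\abs{\xi'-\xi(y)}_y^*<1$. For $\xi\in D$, the function $\ip{\xi,y}-\sum_j\log\ell_j(y)$ is strictly convex on $Q$, and tends to $+\infty$ at the boundary and at infinity. Its unique critical point is the unique solution of $\xi(y)=\xi$.

Put $t_j=\ell_j(y')/\ell_j(y)$ and $M=\abs{y'-y}_y$, so that $\abs{t_j-1}\le M$. Then
\[
\frac{M^2}{1+M}\le\sum_j\frac{(t_j-1)^2}{t_j}=\ip{\xi(y)-\xi(y'),y'-y}\le\frac M4 ,
\]
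and so $M\le\frac13$.
\end{proof}

The lemma says that the norms $4\abs{\,\cdot\,}_y^*$, attached to the points $\xi(y)$, form a slowly varying metric on $D$. By \cite[Theorem 1.4.10]{Hor90} there are points $y_\nu\in Q$ and a smooth partition of unity $\{\chi_\nu\}$ on $D$ with the following properties. The function $\chi_\nu$ has compact support in
\[
W_\nu=\{\xi(y_\nu)+H_{y_\nu}^{1/2}\eta:\abs{\eta}<\tfrac14\},
\]
the sets $W_\nu$ have bounded overlap, and each derivative of $\chi_\nu$ with respect to $\eta$ is bounded uniformly in $\nu$.

\subsection{Proof of Theorem~\ref{thm-kernel}}
Fix $x\in Q$ and let $g_\nu(\xi)=\chi_\nu(\xi)e^{-2\ip{\xi,x}}/I(\xi)$. By Poisson summation,
\[
\int_{\T^n}\abs{\mathcal K(x,\theta)}\,d\theta\le\sum_\nu\norm{\widehat{g_\nu}}_{L^1(\R^n)}.
\]
The $L^1$ norm of a Fourier transform is unchanged by an affine substitution in the function. So we may regard $g_\nu$ as a function of $\eta$.

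Write $y=y_\nu$ and $h=H_y^{1/2}(x-y)$. For $x'\in Q$ write $h'=H_y^{1/2}(x'-y)$. The identity in \eqref{eq-s} gives
\[
g_\nu=\chi_\nu\,\Theta(y)\,\frac{e^{-2s(x,y)-2\ip{\eta,h}}}{G(\eta)},\qquad
G(\eta)=\int_{\{x'\in Q\}}e^{-2s(x',y)-2\ip{\eta,h'}}\,dh' .
\]
Since $s(x',y)\ge\abs{h'}-N$, each derivative of $G$ is uniformly bounded for $\abs{\eta}\le\frac14$. If $\abs{h'}<1$, then $x'\in Q$ and $s(x',y)\le2N$, so $G\gtrsim1$. Hence the derivatives of $g_\nu$ of order at most $n+1$ are bounded by a constant times
\[
\Theta(y)(1+\abs{h})^{n+1}e^{-2s(x,y)+\abs{h}/2}\lesssim\Theta(y)e^{-s(x,y)}.
\]
It follows that $\norm{\widehat{g_\nu}}_{L^1}\lesssim\Theta(y_\nu)e^{-s(x,y_\nu)}$.

Now $\abs{W_\nu}\approx\Theta(y_\nu)$. By \eqref{eq-s} and Lemma~\ref{lem-slow}, $\abs{\xi}_x^*\le\frac32s(x,y_\nu)$ for $\xi\in W_\nu$. By bounded overlap,
\[
\sum_\nu\Theta(y_\nu)e^{-s(x,y_\nu)}\lesssim\int_{\R^n}e^{-\frac23\abs{\xi}_x^*}\,d\xi\approx\Theta(x).
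\]
This proves \eqref{eq-L1}.

For the last assertion, use \eqref{eq-K} and Young's inequality in $\theta$. It then suffices to show that for $J\in\mathcal J$ the kernel $\prod_{j\in J}(\ell_j(x)+\ell_j(x'))^{-1}$ is bounded on $L^p(Q)$. In the coordinates $(\ell_j)_{j\in J}$, the set $Q$ lies in $(0,\infty)^n$. So the claim follows from Hilbert's inequality, applied in each variable. \qed

\section{Proofs of Theorem~\ref{thm-main}, Proposition~\ref{prop-weak} and Corollary~\ref{co-mono}}\label{sec-cells}

Let $\U$ be rational. We show that the cells of the introduction give a cell structure with $w=\rho$ and $d\lambda=dx\,d\theta$. Property (C4) is Theorem~\ref{thm-kernel}.

\subsection{Geometry of the cells}
The set $B_k$ is comparable to the ellipsoid $\sum_j4^{k_j}\ip{b^j,y}^2\le1$. So the Cauchy--Binet formula gives
\begin{equation}\label{eq-vol}
\abs{B_k}\approx\min_{J\in\mathcal J}\prod_{j\in J}2^{-k_j}.
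\end{equation}
All the $B_k$ lie in the bounded set $B_0$. Hence the projection of a fixed dilate of $B_k$ to $\T^n$ has bounded multiplicity, and its image has measure $\approx\abs{B_k}$.

We will use the following observation twice:
\begin{equation}\label{eq-diff}
\text{if }\abs{x-x'}\lesssim1\text{ and }\delta_j(x)\approx\delta_j(x')\approx2^{-k_j}\text{ for all }j,\text{ then }x-x'\in CB_k .
\end{equation}
Indeed, for each $j$, either $\ell_j(x),\ell_j(x')\lesssim2^{-k_j}$, or $2^{-k_j}\approx1$.

For a cell $\Delta$ with parameters $(k,\vartheta)$, and for $M\ge2$, let
\[
\Delta[M]=\{z\in\U:\abs{x}\le M,\ \ M^{-1}\le2^{k_j}\delta_j(x)\le M\text{ for all }j,\ \ \theta\in\vartheta+MB_k\}.
\]
By \eqref{eq-diff}, $\lambda(\Delta[M])\lesssim\sigma_\Delta$. Each moderate weight is $\approx1$ on $\Delta[M]$.

For each $k$ choose a maximal set of points $\vartheta$ for which the sets $\vartheta+\frac12B_k$ are disjoint in $\T^n$. The corresponding cells cover $\U$. A point of $\Delta[M]$ determines $k$ up to a bounded error. For fixed $k$, comparison of volumes shows that the sets $\vartheta+MB_k$ have bounded overlap. So (C1) holds with $\Delta^\circ=\Delta[M]$, for any fixed $M$.

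The set $\widetilde B_k=\{y\in\C^n:|\ip{b^j,y}|\le2^{-k_j}\text{ for all }j\}$ is balanced and has volume $\approx\sigma_\Delta$. If $z\in\Delta[M]$, then $x+i\theta+(2M)^{-1}\widetilde B_k$ is mapped into $\Delta[M']$ with bounded multiplicity, where $M'$ depends only on $M$ and $\U$. The mean value property gives
\begin{equation}\label{eq-mean}
\sup_{\Delta[M]}\abs{F}\lesssim\frac1{\sigma_\Delta}\int_{\Delta[M']}\abs{F}\,d\lambda\qquad\text{for holomorphic }F .
\end{equation}

\begin{lem}\label{lem-mod}
Let $f$ and $u$ be moderate, and let $Y$ be $L^p(u)$ or $L^{p,\infty}(u)$. Then $\norm{1_\Delta f}_Y\lesssim\sigma_\Delta^{1/p}\norm{f}_Y$ for every cell.
\end{lem}

\begin{proof}
Tile the $x$-space by unit cubes. By \eqref{eq-diff}, the part of $\Delta$ over one cube has $\lambda$-measure $\lesssim\sigma_\Delta$. By \eqref{eq-MW}, each cube that meets $Q$ is within bounded distance of a ball of fixed radius contained in $Q$. These balls have bounded overlap. Over a cube and its ball, each of the functions $f$ and $u\rho^2$ is comparable to a constant. Summing over the cubes gives
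\[
u(\Delta\cap\{f>t\})\lesssim\sigma_\Delta\,u(\{f>ct\})\qquad\text{for all }t>0,
\]
which implies both assertions.
\end{proof}

\subsection{Holomorphic functions on a cell}
Fix $z\in\Delta$, so that $x\in Q_k$. By \eqref{eq-MW}, $x=x^*+\sum_is_ia_i$ with $x^*\in Q^*$ and $s_i\ge0$. Let $S=\{i:s_i\ge2\}$, and put $t_i=s_i-1\ge1$ for $i\in S$. Then
\[
x=x^0+\sum_{i\in S}t_ia_i,\qquad x^0=x^*+\sum_{i\notin S}s_ia_i+\sum_{i\in S}a_i,\qquad |x^0|\lesssim1 .
\]
Let $J_S=\{j:\ip{b^j,a_i}=0\text{ for all }i\in S\}$. Then
\begin{equation}\label{eq-JS}
\ell_j(x)=\ell_j(x^0)\ \text{ for }j\in J_S,\qquad \ell_j(x)\ge\ell_j(x^0)\gtrsim1\ \text{ for }j\notin J_S .
\end{equation}
In particular $x^0\in Q$ and $\delta_j(x^0)\approx2^{-k_j}$ for all $j$. Also $2^{-k_j}\approx1$ for $j\notin J_S$, so $a_i\in CB_k$ for $i\in S$.

\begin{lem}\label{lem-C2}
Property \textup{(C2)} holds with $\Delta^\circ=\Delta[M]$, for some $M$ depending only on $\U$.
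\end{lem}

\begin{proof}
Let $F=\sum_{\beta\in\cB}c_\beta e_\beta\in A^2(\U)$, and put $\mu(\beta)=(\ip{\beta,a_i})_{i\in S}\in\N^S$. Since $x^0\in Q$, the series
\[
f(\omega)=\sum_{\beta\in\cB}c_\beta e^{-\ip{\beta,x^0+i\theta}}\omega^{\mu(\beta)}
\]
converges absolutely on the closed unit polydisc of $\C^S$. At $\omega_i=e^{-t_i}$ its modulus is $\rho(z)\abs{F(z)}$.

On the torus $\abs{\omega_i}=1$, the values of $\abs{f}$ are values of $\rho\abs{F}$ at points with coordinates $(x^0,\theta+\sum_{i\in S}\varphi_ia_i)$, where $\abs{\varphi_i}\le\pi$. These points lie in $\Delta[M_1]$ for a fixed $M_1$. By Cauchy's inequalities, every Taylor coefficient of $f$ is $\lesssim\sup_{\Delta[M_1]}\abs{F}$.

Each exponent $\mu(\beta)$ dominates $\mu(\gamma)$ coordinatewise for some $\gamma\in\cG$. Since $e^{-t_i}\le1/e$, summing geometric series gives
\[
\rho(z)\abs{F(z)}\lesssim\sup_{\Delta[M_1]}\abs{F}\cdot\sum_{\gamma\in\cG}e^{-\ip{\gamma,x-x^0}}\approx\rho(z)\Psi(z)\sup_{\Delta[M_1]}\abs{F}.
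\]
Now apply \eqref{eq-mean}.
\end{proof}

\begin{lem}\label{lem-C3}
Property \textup{(C3)} holds.
\end{lem}

\begin{proof}
Let $W=\operatorname{span}\{b^j:j\in J_S\}$. The vector $\sum_{i\in S}a_i$ lies in $W^\perp$, and pairs positively with each $b^j$, $j\notin J_S$. So the face $\cC\cap W^\perp$ spans $W^\perp$. This face is generated by some of the $a_i$. Hence $W$ is a rational subspace, and $W\cap\Z^n$ is a full lattice in $W$.

Let $J_1\in\mathcal J$ attain the minimum in \eqref{eq-vol}. Enlarge $J_1\cap J_S$ to a set $J\subset J_S$ that indexes a basis of $W$. Since $\delta_j(x)\le1$ for all $j$, and $\delta_j(x)\approx1$ for $j\notin J_S$,
\[
\Pi:=\prod_{j\in J}\delta_j(x)\lesssim\abs{B_k}.
\]
For a large fixed $M_0$, there are $\gtrsim1/\Pi$ integer points of the form
\[
\eta=\sum_{j\in J}r_jb^j,\qquad 1\le r_j\delta_j(x)\le M_0 .
\]
For each of them, and for $\gamma\in\cG$, we have $\gamma+\eta\in\cB$. By \eqref{eq-JS}, $\ell_j(x)\lesssim\delta_j(x)$ for $j\in J$. Therefore $\ip{\eta,x'-x}\ge\sum_{j\in J}\ell_j(x')/\delta_j(x)-C$ for $x'\in Q$, and
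\[
e^{2\ip{\eta,x}}I(\gamma+\eta)\lesssim\int_Q\exp\Big(-c\abs{x'}-2\sum_{j\in J}\frac{\ell_j(x')}{\delta_j(x)}\Big)dx'\lesssim\Pi .
\]
In the last step we completed $(\ell_j)_{j\in J}$ to a system of affine coordinates. It follows that
\[
K(z,z)\ge\sum_\eta\frac{\abs{e_{\gamma+\eta}(z)}^2}{(2\pi)^nI(\gamma+\eta)}\gtrsim\frac{\abs{e_\gamma(z)}^2}{\Pi^2}\gtrsim\frac{\abs{e_\gamma(z)}^2}{\sigma_\Delta}.
\]
Summing over $\gamma\in\cG$ finishes the proof.
\end{proof}

\subsection{Completion of the proofs}
\begin{prop}\label{prop-h}
Let $u$ be moderate, let $v,h$ be weights, and let $Y$ be $L^p(u)$ or $L^{p,\infty}(u)$. Each of the estimates \textup{(1)} and \textup{(2)} of Proposition~\ref{prop-test} holds if and only if $\Psi\in Y$ and condition \textup{(3)} of that proposition holds.
\end{prop}

\begin{proof}
Assume (2). The term $c_\beta e_\beta$ in the Laurent series of $F\in A^2(\U)$ is an average of rotations of $F$ against a character. Rotations change $u$ by a bounded factor, so $\abs{c_\beta}\norm{e_\beta}_Y\lesssim\norm{F}_Y$. For $F=P(h1_E)$ we have $c_\beta=\norm{e_\beta}_2^{-2}\int_Eh\overline{e_\beta}\,dV$. Using \eqref{eq-split}, we obtain
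\begin{equation}\label{eq-nec}
\norm{e_\beta}_Y\int_Eh\abs{e_\beta}\,dV\le C_\beta\,v(E)^{1/p},\qquad\beta\in\cB .
\end{equation}
Taking a set $E$ of positive measure on which $h$ and $v$ are bounded, we see that $\Psi\in Y$.

It remains to check \eqref{eq-Y} when $\Psi\in Y$, for then Proposition~\ref{prop-test} applies. The first condition is Lemma~\ref{lem-mod}. The second follows from \eqref{eq-mean}, because $u\approx\rho\approx1$ on $\Delta[M']$, and so
\[
\int_{\Delta[M']}\abs{F}\,d\lambda\lesssim\sigma_\Delta^{1/p'}\norm{F}_Y .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $h=1$ in Proposition~\ref{prop-h}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-weak}]
We use duality, as in \cite[Section~2]{CH25}. Let $T$ be $P$ or $P^+$. By \eqref{eq-norm} and \eqref{eq-split}, the weak type estimate is equivalent to
\[
\abs{\int_G(Tf)\,u\,dV}\lesssim u(G)^{1/p'}\norm{f}_{L^p(v)}
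\]
for bounded compactly supported $f$ and for sets $G$ on which $u$ is bounded. The kernel of $T$ is Hermitian, so this is equivalent to
\[
\norm{T(u1_G)}_{L^{p'}(v^{1-p'})}\lesssim u(G)^{1/p'}.
\]
Apply Proposition~\ref{prop-h} with exponent $p'$, with $h$ and the source weight both equal to $u$, and with the moderate target weight $v^{1-p'}$. The resulting conditions are $\Psi/v\in L^{p'}(v)$, and $\int_G\Psi u\,dV\lesssim\sigma_\Delta^{1/p}u(G)^{1/p'}$ for $G\subset\Delta$. By \eqref{eq-norm} these are the stated conditions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co-mono}]
By Lemma~\ref{lem-mod}, applied to $\Psi/v$ or to $\Psi$, the stated conditions imply the cell conditions of Theorem~\ref{thm-main} and Proposition~\ref{prop-weak}. Conversely, each of the three estimates implies restricted weak type. So \eqref{eq-nec} with $h=1$ gives $\Psi\in L^{p,\infty}(u)$ and $\Psi/v\in L^{p',\infty}(v)$. The remaining conditions are necessary by Theorem~\ref{thm-main} and Proposition~\ref{prop-weak}.
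\end{proof}

\section{Proof of Theorem~\ref{thm-end}}\label{sec-end}

\subsection{Preliminaries}
Call $a_i$ \emph{critical} for $\beta\in\cB$ if $\ip{\one,a_i}=\kappa$ and $\ip{\beta,a_i}=1$. Since $q_*-2=q_*/\kappa$,
\begin{equation}\label{eq-xi}
\abs{e_\beta}^{q_*}dV=e^{-\ip{\xi_\beta,x}}dx\,d\theta,\qquad \xi_\beta=q_*(\beta-\one/\kappa).
\end{equation}
We have $\ip{\xi_\beta,a_i}\ge0$, with equality exactly when $a_i$ is critical. If the critical vectors spanned $\R^n$, then $\beta=\one/\kappa$, which is not an integer vector. Hence $d\le n-1$.

Next take $a_i$ with $\ip{\one,a_i}=\kappa$. Since $a_i$ is primitive, there is a $\beta_0\in\Z^n$ with $\ip{\beta_0,a_i}=1$. Since $a_i$ spans an extreme ray, there is an $\eta\in\Z^n$ that vanishes on $a_i$ and is positive on the other generators. For large $l\in\N$ we have $\beta_0+l\eta\in\cB$, and $a_i$ is critical for it. Hence $d\ge1$.

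\begin{lem}\label{lem-dist}
For $j\in\N$ we have $\abs{\{\Psi\ge e^j\}}\lesssim e^{-q_*j}(1+j)^{d-1}$. For all large $s$ there is a set $E_s\subset\U$ such that
\[
\abs{E_s}\approx s^{d-1}e^{-2\kappa s},\qquad\text{and}\qquad \rho\approx e^{-\kappa s},\quad\Psi\gtrsim e^{(\kappa-1)s}\ \text{ on }E_s .
\]
\end{lem}

\begin{proof}
For the first assertion it suffices to show, for each $\gamma\in\cG$, that
\begin{equation}\label{eq-slab}
\int_{\{e^j\le\abs{e_\gamma}<e^{j+1}\}}\abs{e_\gamma}^{q_*}dV\lesssim(1+j)^{d-1}.
\end{equation}
By \eqref{eq-MW} and Carath\'eodory's theorem, each $x\in Q$ is within bounded distance of a point $\sum_{i\in S}t_ia_i$, where $(a_i)_{i\in S}$ is linearly independent and $t\in\N^S$. Fix $S$. Split $t=(t',t'')$ into the entries that are critical for $\gamma$ and the rest. There are at most $d$ entries in $t'$.

Near such a point, the density in \eqref{eq-xi} is $\lesssim e^{-c\abs{t''}}$. The condition $\log\abs{e_\gamma}\in[j,j+1)$ forces
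\[
(\kappa-1)\sum t_i'=j-\sum t_i''\ip{\one-\gamma,a_i}+O(1).
\]
For fixed $t''$ this has $\lesssim(1+j+\abs{t''})^{d-1}$ solutions $t'$. Summing over $t''$ gives \eqref{eq-slab}.

For the second assertion, choose $\beta\in\cB$ with $d$ independent critical vectors, say $a_1,\dots,a_d$. Fix a bounded open ball $O\subset Q$. Let $E_s$ be the set of all $z$ with
\[
x\in O+\Big\{\sum_{i\le d}t_ia_i:t_i\ge0,\ \sum_{i\le d}t_i=s\Big\}.
\]
This subset of $Q$ has measure $\approx s^{d-1}$. Over it $\rho\approx e^{-\kappa s}$ and $\abs{e_\beta}\approx e^{(\kappa-1)s}$.
\end{proof}

\subsection{Completion of the proof}
The function $\rho\Psi=\sum_{\gamma\in\cG}e^{-\ip{\gamma,x}}$ decays exponentially on $Q$. So $\Psi\in L^{p_*}(\rho^{p_*-2})\subset L^{p_*}(u)$, and also $\Psi\in L^{p_*}(\U)$. By Corollary~\ref{co-mono}, the estimates in (1) are equivalent to $\Psi\Lambda^{-t}\in L^{q_*,\infty}(\Lambda^t)$. The estimate in (2) is equivalent to $\Psi\in L^{q_*,\infty}(\Lambda^{-t})$.

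On $E_s$ we have $\Lambda\approx s$. Since $q_*(\kappa-1)=2\kappa$, testing these two conditions on $E_s$ gives
\[
s^{d-1-t(q_*-1)}\lesssim1\qquad\text{and}\qquad s^{d-1-t}\lesssim1,
\]
respectively. As $(q_*-1)(p_*-1)=1$, this proves necessity in (1) and (2).

The estimates only become weaker when the source weight increases or the target weight decreases. So for sufficiency we may take $\Lambda=\log(e+\Psi)$, and $t$ equal to the threshold. The set $\{\Psi<1\}$ is harmless. Let $G_j=\{e^j\le\Psi<e^{j+1}\}$ for $j\in\N$.

In (1) we have $tq_*=d-1+t$. On $G_j$ the function $\Psi\Lambda^{-t}$ is comparable to $y_j=e^j(1+j)^{-t}$, and by Lemma~\ref{lem-dist}
\[
\int_{G_j}\Lambda^t\,dV\lesssim e^{-q_*j}(1+j)^{d-1+t}=y_j^{-q_*}.
\]
The $y_j$ eventually grow geometrically, so $\Psi\Lambda^{-t}\in L^{q_*,\infty}(\Lambda^t)$. In (2) we have $\int_{G_j}\Lambda^{1-d}dV\lesssim e^{-q_*j}$, so $\Psi\in L^{q_*,\infty}(\Lambda^{1-d})$.

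Finally, Lemma~\ref{lem-dist} shows that $\Psi\in L^r(\U)$ if and only if $r<q_*$. (For $r=q_*$, use infinitely many disjoint sets $E_s$.) By Corollary~\ref{co-mono}, boundedness in $L^p$ requires $\Psi\in L^p\cap L^{p'}$, that is, $p_*<p<q_*$. For all such $p$ the corollary gives weak type $(p,p)$. The Marcinkiewicz interpolation theorem now proves (3). \qed

\subsection{Examples and the irrational case}
On $\U_B$ write $x=\sum_it_ia_i$ with $t_i>0$. By \cite[Section~4]{CH25}, $-\log w_B=\sum_i(\ip{\one,a_i}-1)t_i$. Hence $\rho\le w_B\le1$ and $\abs{e_\beta}\le1/w_B$ for $\beta\in\cB$. This justifies the choice of $\Lambda$ and $u$ made after Theorem~\ref{thm-end}.

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis. For the domain \eqref{eq-ex} the generators are $\varepsilon_i$ and $\varepsilon_i+\varepsilon_n$, $i<n$. So $\kappa=2$, and $\beta=(1,\dots,1,0)$ shows that $d=n-1$.

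\begin{prop}\label{prop-irr}
On a Reinhardt polyhedron that is not rational, $P$ is not of unweighted restricted weak type $(p,p)$ for any $p\ne2$.
\end{prop}

\begin{proof}
Suppose that it is. The proof of \eqref{eq-nec} does not use rationality, so each $e_\beta$, $\beta\in\cB$, lies in $L^{p,\infty}\cap L^{p',\infty}$. Hence all of them lie in $L^r$ for one $r>2$. If $a$ spans an irrational extreme ray, this forces $r\ip{\beta,a}>(r-2)\ip{\one,a}>0$ for all $\beta\in\cB$.

The group $\ip{\Z^n,a}$ is dense in $\R$, so there is a $\beta_0\in\Z^n$ with $0<r\ip{\beta_0,a}<(r-2)\ip{\one,a}$. Choose $\eta\in\R^n$ that vanishes on $a$ and is positive on the other extreme rays. By Dirichlet's theorem there are $\eta_l\in\Z^n$ and $t_l\to\infty$ with $\eta_l-t_l\eta\to0$. For large $l$, the vector $\beta_0+\eta_l$ lies in $\cB$ and violates the inequality above.
\end{proof}

For the irrational Hartogs triangles, this use of density is due to Edholm and McNeal \cite{EM17}.

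\section{Proof of Theorem~\ref{thm-quot}}\label{sec-quot}

\subsection{Transformation under the covering map}
For $F\in A^2(\U)$ let $\widetilde F=(F\circ\phi)\det\phi'$, extended holomorphically across $Z$. The map $F\mapsto\widetilde F$ takes $A^2(\U)$ onto the space of those $G\in A^2(\Omega)$ that satisfy $(G\circ g)\det g=G$ for all $g\in\Gamma$. It multiplies norms by $(\#\Gamma)^{1/2}$ (see \cite{BCEM22}). Bell's formula \cite{Bel82} gives
\begin{equation}\label{eq-bell}
\abs{\det\phi'(\zeta)}\abs{\det\phi'(\zeta')}\abs{K_\U(\phi(\zeta),\phi(\zeta'))}\le\sum_{g\in\Gamma}\abs{K_\Omega(g\zeta,\zeta')}.
\end{equation}
The measure $\#\Gamma\cdot\lambda$ is the push-forward of $dV$ under $\phi$. The operator $P_\Omega^+$ is bounded in $L^p(\Omega)$, by \cite{FR74} applied in each factor. So \eqref{eq-bell} implies (C4), as in \cite[Section~4]{CH25}.

We use standard facts on balls of a fixed radius $r$ (see \cite[Chapters 1 and 2]{Zhu05}). On $B(\zeta,r)$ the diagonal of $K_\Omega$ is comparable to $1/\abs{B(\zeta,r)}$. For holomorphic $G$, the value $\abs{G(\zeta)}$ is at most a constant times the mean of $\abs{G}$ over $B(\zeta,r)$.

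\subsection{Localization of the Bergman kernel}
The next lemma applies to a whole orbit the localization argument of Herbort \cite{Her99} and B{\l}ocki \cite{Blo14} for the pluricomplex Green function. Define $r_0$ by $\log\tanh r_0=-1/\#\Gamma$.

\begin{lem}\label{lem-DF}
For $F\in A^2(\U)$, $\zeta\in\Omega\setminus Z$ and $z=\phi(\zeta)$,
\[
\abs{F(z)}^2\lesssim K_\U(z,z)\int_{B(\zeta,r_0)}|\widetilde F|^2\,dV .
\]
\end{lem}

\begin{proof}
We use the Donnelly--Fefferman estimate \cite{DF83} in the nonsmooth form of \cite{Blo05,Blo14}. Let $\varphi$ and $\psi<0$ be plurisubharmonic on a bounded pseudoconvex domain. Let $\alpha$ be a $\dbar$-closed $(0,1)$-form in $L^2_{\mathrm{loc}}$ with $i\overline\alpha\wedge\alpha\le H\,i\partial\dbar(-\log(-\psi))$. Then $\dbar f=\alpha$ has a solution with $\int\abs{f}^2e^{-\varphi}\le C\int He^{-\varphi}$, where $C$ is an absolute constant.

By continuity we may assume that $\det\phi'(\zeta)\ne0$. Let
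\[
\psi=\sum_{g\in\Gamma}\log\tanh\operatorname{dist}(\cdot,g\zeta),
\]
where the distance is that of Kobayashi. On a product of balls each summand is negative and plurisubharmonic, with a logarithmic pole. The set $\{\psi<-1\}$ is contained in $\bigcup_gB(g\zeta,r_0)$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Apply the estimate with
\[
\varphi=2n\psi,\qquad\alpha=\widetilde F\,\dbar(\chi\circ\psi),\qquad H=|\widetilde F|^2\psi^2\chi'(\psi)^2 .
\]
Near each point $g\zeta$ the solution $f$ is holomorphic and $e^{-\varphi}$ is not integrable, so $f(g\zeta)=0$. Thus $G=\chi(\psi)\widetilde F-f$ is holomorphic and agrees with $\widetilde F$ on the orbit of $\zeta$. Since $|\widetilde F|$ is $\Gamma$-invariant,
\[
\norm{G}_2^2\lesssim\int_{\{\psi<-1\}}|\widetilde F|^2\,dV\lesssim\int_{B(\zeta,r_0)}|\widetilde F|^2\,dV .
\]
The average $(\#\Gamma)^{-1}\sum_g(G\circ g)\det g$ equals $\widetilde{F_1}$ for some $F_1\in A^2(\U)$, and $F_1(z)=F(z)$. Hence $\abs{F(z)}^2\le K_\U(z,z)\norm{F_1}_2^2\le K_\U(z,z)\norm{G}_2^2$.
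\end{proof}

\subsection{Completion of the proof}
For $\zeta_0\in\Omega$ put
\[
\Delta=\phi(B(\zeta_0,1)\setminus Z),\qquad\Delta^\circ=\phi(B(\zeta_0,r_0+2)\setminus Z),\qquad\sigma_\Delta=\frac1{K_\Omega(\zeta_0,\zeta_0)}.
\]
Define $\Psi$ by $\Psi(z)^2=K_\U(z,z)/K_\Omega(\zeta,\zeta)$ for $z=\phi(\zeta)$. This does not depend on the choice of $\zeta$, because $\Gamma$ is unitary. On $\Delta$ we have $\Psi(z)^2\approx\sigma_\Delta K_\U(z,z)$, which gives (C3). Letting $\zeta_0$ run over a maximal $1$-separated subset of $\Omega$ gives (C1).

For $z\in\Delta$, Lemma~\ref{lem-DF} and the sub-mean value inequality give
\[
\abs{F(z)}\lesssim\Psi(z)\sup_{B(\zeta_0,r_0+1)}|\widetilde F|\lesssim\frac{\Psi(z)}{\sigma_\Delta}\int_{\Delta^\circ}\abs{F}w\,d\lambda .
\]
This is (C2), so we have a cell structure.

Let $Y=L^p(w^{p-2})$. By \eqref{eq-bell}, $w\Psi\lesssim1$, so $\norm{1_\Delta\Psi}_Y^p=\int_\Delta(w\Psi)^p\,d\lambda\lesssim\sigma_\Delta$. Also $\|\widetilde F\|_{L^p(\Omega)}^p=\#\Gamma\cdot\norm{F}_Y^p$, so the second condition in \eqref{eq-Y} is the sub-mean value inequality for $\widetilde F$. Therefore Proposition~\ref{prop-test} applies with $h=1$. Its condition (3) is \eqref{eq-quot}. \qed

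\section{Remarks and directions for future research}\label{sec-rem}

\begin{enumerate}
\item The term $1$ in \eqref{eq-CH} cannot be omitted when $m>1$. On $\U_B$ take a cell with $k_1=\dots=k_n=l\ge1$. Then $\abs{\Delta}\approx\sigma_\Delta$, and on $\Delta$ we have $\Psi\approx1$ and $-\log w_B\lesssim2^{-l}$. If $t>0$, the weight $v=(-\log w_B)^t$ violates \eqref{eq-test} for $E=\Delta$ as $l\to\infty$. So Theorem~1.1 in the arXiv version of \cite{CH25} must be read as in \eqref{eq-CH}.

\item We do not characterize all pairs $(u,v)$, and no test on single cells can do so. On $\D^n$ let $u=v=(1-\abs{z_1})^s$ with $s>p-1$. On each cell these weights are comparable to the same constant. But for $E=\{\abs{z_1}>1-\epsilon\}$ the function $P1_E$ is a constant of size $\epsilon$, while $v(E)\approx\epsilon^{s+1}$. So restricted type fails. A criterion for arbitrary pairs would have to include a nonlocal condition.

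\item Theorem~\ref{thm-kernel} holds on irrational Reinhardt polyhedra, but there the finite set $\cG$ is not available. We do not know a description of the admissible source weights on these domains for the target $\rho^{p-2}$.

\item On $\U_B$, Theorem~\ref{thm-main} shows that the targets $1$ and $w_B^{p_*-2}$ admit the same source weights at $p_*$. It would be interesting to know which other quotient domains have this property.
\end{enumerate}

\end{document}
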